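\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\Flat}{\mathbb{F}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\Rect}{\mathbf{R}_1(X)}
\newcommand{\e}{\varepsilon}
\newcommand{\wstarto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\trace}{\mathbin{\vrule height 1.4ex depth 0pt width 0.12ex\vrule height 0.12ex depth 0pt width 1ex}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}\ }

\title{A short proof of the stability of optimal traffic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

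\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colombo, De Rosa and Marchese that, in branched transport with any exponent $\alpha\in(0,1)$, limits of optimal traffic paths of bounded energy are optimal. We round the multiplicities to integer multiples of a small number, repair the boundary with a minimal connection, and average over the rounding scale. No decomposition of the traffic paths into trajectories is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^d$ be a closed ball centered at the origin, and let $\mu^-,\mu^+$ be finite positive measures on $X$ of equal mass. A \emph{traffic path} from $\mu^-$ to $\mu^+$ is a $1$-current $T$ of finite mass in $X$ with $\partial T=\mu^+-\mu^-$. Fix $\alpha\in(0,1)$. If $T$ is carried by a $1$-rectifiable set $E$ with multiplicity $\theta\ge0$, its cost is the \emph{$\alpha$-mass}
\[
\MM(T):=\int_E\theta^\alpha\,d\Haus^1 ;
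\]
otherwise its cost is infinite. The traffic paths of least cost form the set $\OTP(\mu^-,\mu^+)$.

Bernot, Caselles and Morel asked whether optimality survives passage to the limit in the data \cite[Problem 15.1]{BCM}. Colombo, De Rosa and Marchese showed that it does \cite[Theorem 1.1]{CDRM}. The purpose of this note is to prove their theorem by a different and much shorter argument.

\begin{theorem}[Stability of optimal traffic paths]\label{thm:main}
Let $\alpha\in(0,1)$. Let $\mu_n^\pm,\mu^\pm$ be finite positive measures on $X$ with $\mu_n^-(X)=\mu_n^+(X)$ and $\mu_n^\pm\wstarto\mu^\pm$. Suppose that $T_n\in\OTP(\mu_n^-,\mu_n^+)$ and
\begin{equation}\label{e:C}
C:=\sup_n\MM(T_n)<\infty .
\end{equation}
Then $(T_n)$ has a subsequence converging weakly-$*$ as vector-valued measures, and the limit of every such subsequence belongs to $\OTP(\mu^-,\mu^+)$.
\end{theorem}

\begin{remark}[Hypotheses and other costs]
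In \cite{CDRM} the measures $\mu^-$ and $\mu^+$ are assumed mutually singular. Caldini, Marchese and Steinbr\"uchel \cite{CMS} noticed that the original proof can be adjusted to remove this assumption, and it plays no role here. Costs more general than $\theta^\alpha$ are discussed in Remark~\ref{r:H}.
\end{remark}

\subsection{Background}
The model goes back to Gilbert \cite{Gilbert} for finite networks. The formulation with currents is due to Xia \cite{Xia}, and a Lagrangian one to Maddalena, Morel and Solimini \cite{MSM}; see \cite{BCM} for both.

When $\alpha>1-1/d$, weakly-$*$ close measures can be joined at small cost, and stability follows quickly \cite[Proposition 6.12]{BCM}. For smaller $\alpha$ they may be impossible to join at finite cost. The range $\alpha>1-1/(d-1)$ was reached in \cite{CDRM1}, for limit measures with disjoint supports concentrated on $\Haus^1$-null sets. The general case was settled in \cite{CDRM}, and the Lagrangian version \cite{CDRMPP} relies on it. We know of no proof for all exponents other than that of \cite{CDRM} and its adjustment in \cite{CMS}.

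\subsection{Strategy of the proof}
Given a traffic path $S$ from $\mu^-$ to $\mu^+$, we turn it into a competitor for $T_n$.

\subsubsection{Rounding}
We round the multiplicities of $T_n$ and $S$ down to multiples of a number $\eta>0$, obtaining currents $T_n^\eta$ and $S^\eta$. The competitor keeps the remainder $T_n-T_n^\eta$ and uses $S^\eta$ in place of $T_n^\eta$.

\subsubsection{Repairing the boundary}
The error in the boundary is $\eta$ times the boundary of an integer rectifiable current. Since the linear transport problem with integer data has integer solutions, this error can be filled, with almost least \emph{mass}, by a current whose multiplicities are multiples of $\eta$. The $\alpha$-mass of such a current is at most $\eta^{\alpha-1}$ times its mass. It therefore suffices to estimate masses.

\subsubsection{Averaging}
The price of rounding is $\eta^{\alpha-1}\int\min\{\theta,\eta\}\,d\Haus^1$. At a given $\eta$ it may be comparable to the whole energy, but so is its integral against $d\eta/\eta$ over $(0,\infty)$. Hence it is small on average over a long range of scales. This yields the explicit estimate \eqref{e:key}, and lower semi-continuity finishes the proof.

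\subsubsection{Comparison with previous strategies}
The proof in \cite{CDRM} decomposes $T_n$ into curves by Smirnov's theorem \cite{Smirnov} and passes to the limit in the decompositions. It sorts the curves by their endpoints in a grid, isolates the atoms of $\mu^\pm$, joins suitable slices by cones, and controls cancellations through currents with coefficients in $\R^M$. None of these steps occurs below. We do keep two ideas from \cite{CDRM1,CDRM}: a competitor for $T_n$ should combine a competitor for the limit with a thin part of $T_n$, and lower semi-continuity can be applied after discarding low multiplicities.

The individual tools are not new. Lemma~\ref{l:theta} is well known. Lemma~\ref{l:fill} is a form of the equality between real and integer least fillings of $0$-dimensional boundaries; see \cite{Federer74,BCL,Ponce}. Rounding the multiplicities of polyhedral currents is used in \cite{CMS} to prove a density statement, and averaging over scales is a familiar device going back to De Giorgi. The contribution of this note is their combination in the estimate \eqref{e:key}.

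\section{Notation and preliminaries}

\subsection{Currents and traffic paths}
We refer to \cite{Federer} for currents. The mass is denoted by $\Mass$, the flat norm by $\Flat$ (so $\Flat\le\Mass$), and restriction to a Borel set by $\trace$. Compactly supported currents act on all smooth forms.

We write $\Rect$ for the space of currents $[E,\tau,\theta]=\tau\theta\,\Haus^1\trace E$, where $E\subset X$ is $1$-rectifiable, $\tau$ is a unit tangent field to $E$, and $0\le\theta\in L^1(\Haus^1\trace E)$. \emph{Their boundaries are not required to have finite mass.} The $\alpha$-mass is subadditive on $\Rect$. The elements with integer-valued $\theta$ are called \emph{integer rectifiable}. They form a group, and
\begin{equation}\label{e:integer}
\MM(\eta L)\le\eta^\alpha\,\Mass(L)\qquad\text{for $L$ integer rectifiable and $\eta>0$,}
\end{equation}
because $k^\alpha\le k$ for integers $k\ge0$.

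The set $\TP(\mu^-,\mu^+)$ consists of the $1$-currents of finite mass, supported in $X$, with boundary $\mu^+-\mu^-$. Thus $\OTP(\mu^-,\mu^+)$ is the set of minimizers of $\MM$ in $\TP(\mu^-,\mu^+)$.

\subsection{The Kantorovich--Rubinstein norm}
For a $0$-current $b$ supported in $X$ with $\langle b,1\rangle=0$, set
\[
\|b\|:=\sup\{\langle b,u\rangle:\ u\in C^\infty(\R^d),\ |\nabla u|\le1\}.
\]
Every $1$-current $A$ supported in $X$ satisfies
\begin{equation}\label{e:KR}
\|\partial A\|\le\Mass(A).
\end{equation}
If $b_n$ are signed measures on $X$ with $b_n(X)=0$ and $b_n\wstarto0$, then $\|b_n\|\to0$. Indeed, one may assume $u(0)=0$ in the supremum, and these functions are precompact in $C(X)$.

\subsection{Three standard results}
Besides the coarea formula and the Hahn--Banach theorem, we use the following facts.

\begin{itemize}
\item[(A)] \emph{Minimal connections} \cite[Lemma 4.2]{BCL}. For points $x_1,\dots,x_N$, $y_1,\dots,y_N$ of $X$, not necessarily distinct, there is a permutation $\pi$ such that
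\[
\sum_{i=1}^N|y_{\pi(i)}-x_i|=\Big\|\sum_{i=1}^N(\delta_{y_i}-\delta_{x_i})\Big\|.
\]
This is Kantorovich duality together with Birkhoff's theorem on doubly stochastic matrices.

\item[(B)] \emph{Weak-$*$ and flat convergence} \cite[4.2.17(1)]{Federer}. If the currents $A_n$ are supported in $X$, $\sup_n(\Mass(A_n)+\Mass(\partial A_n))<\infty$ and $A_n\wstarto A$, then $\Flat(A_n-A)\to0$.

\item[(C)] \emph{Lower semi-continuity} \cite[Theorem 2.4 and Proposition 2.7]{CDRMS}; see also \cite{White}. If $A_n\in\Rect$, $A$ is a traffic path and $\Flat(A_n-A)\to0$, then
\[
\MM(A)\le\liminf_n\MM(A_n).
\]
In particular $A$ is rectifiable when the right-hand side is finite.
\end{itemize}

\section{Preliminary results}

\subsection{A bound on the multiplicity}
The first lemma serves only to provide compactness. It is usually deduced from the acyclicity of optimal paths \cite[Theorem 10.1]{PS} and Smirnov's theorem. For completeness we give a direct proof, modelled on the max-flow min-cut theorem.

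\begin{lemma}[Bounded multiplicity]\label{l:theta}
Let $T=[E,\tau,\theta]\in\OTP(\mu^-,\mu^+)$ have finite $\alpha$-mass, and let $m:=\mu^+(X)$. Then $\theta\le m$ a.e.\ on $E$. In particular $\Mass(T)\le m^{1-\alpha}\MM(T)$.
\end{lemma}

\begin{proof}
It is enough to find $f$ with $0\le f\le\min\{\theta,m\}$ and $\partial[E,\tau,f]=\partial T$, since optimality then forces $f=\theta$ a.e. The functions between $0$ and $\min\{\theta,m\}$ form a convex, weakly compact subset of $L^1(\Haus^1\trace E)$. By the Hahn--Banach theorem, $f$ exists provided that
\begin{equation}\label{e:cut}
\langle\partial T,u\rangle\le\int_E\min\{\theta,m\}\,(\tau\cdot\nabla u)^+\,d\Haus^1
\qquad\text{for all }u\in C_c^\infty(\R^d).
\end{equation}
Testing $\partial T$ with $\varphi\circ u$ for smooth $\varphi$ and using the coarea formula on $E$, we find
\[
\partial T(\{u>t\})=\sum_{x\in E\cap\{u=t\}}\theta(x)\operatorname{sign}\big(\tau(x)\cdot\nabla u(x)\big)
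\qquad\text{for a.e. }t.
\]
The left-hand side is at most $m$. Hence, with $E_t:=E\cap\{u=t\}\cap\{\tau\cdot\nabla u>0\}$,
\[
\partial T(\{u>t\})\le\min\Big\{\sum_{x\in E_t}\theta(x),\,m\Big\}\le\sum_{x\in E_t}\min\{\theta(x),m\}.
\]
Integrating in $t\in\R$, and using $\partial T(X)=0$ on the left and the coarea formula on the right, gives \eqref{e:cut}.
\end{proof}

\subsection{Integer fillings}

\begin{lemma}[Integer fillings of almost least mass]\label{l:fill}
Let $J\in\Rect$ be integer rectifiable and let $\e>0$. There is an integer rectifiable $L\in\Rect$ with
\[
\partial L=\partial J\qquad\text{and}\qquad\Mass(L)\le\|\partial J\|+2\e .
\]
\end{lemma}

\begin{proof}
We can write $J=J_0+J_1$, where $J_0$ is a finite sum of oriented Lipschitz curves in $X$ and $J_1\in\Rect$ is integer rectifiable with $\Mass(J_1)\le\e$; compare \cite[4.1.28]{Federer}. Indeed, $J$ is a series, convergent in mass, of Borel subsets of oriented $C^1$ arcs, each taken with multiplicity one. Truncate the series and approximate each remaining Borel set in measure by a finite union of subarcs. Then push both summands forward by the nearest-point projection onto $X$, which fixes $J$ and does not increase mass.

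Now $\partial J_0=\sum_{i=1}^N(\delta_{y_i}-\delta_{x_i})$ for some points of $X$. Take $\pi$ as in (A), and let $L_0$ be the sum of the oriented segments from $x_i$ to $y_{\pi(i)}$. Then $\partial L_0=\partial J_0$ and, by \eqref{e:KR},
\[
\Mass(L_0)\le\|\partial J_0\|\le\|\partial J\|+\e .
\]
The current $L:=L_0+J_1$ has the required properties.
\end{proof}

\subsection{Rounding}
For $A=[E,\tau,\theta]\in\Rect$ and $\eta>0$ we define
\[
A^\eta:=\big[E,\tau,\eta\lfloor\theta/\eta\rfloor\big],
\qquad
e(A,\eta):=\eta^{\alpha-1}\int_E\min\{\theta,\eta\}\,d\Haus^1 .
\]
Note that $\eta^{-1}A^\eta$ is integer rectifiable and $\MM(A^\eta)\le\MM(A)$.

\begin{lemma}[The rounding error]\label{l:round}
For every $A=[E,\tau,\theta]\in\Rect$ and $\eta>0$,
\begin{align}
\eta^{\alpha-1}\,\Mass(A-A^\eta)&\le e(A,\eta),\label{e:r1}\\
\MM(A-A^\eta)&\le\MM(A\trace\{\theta\le\eta\})+e(A,\eta).\label{e:r2}
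\end{align}
Moreover,
\begin{equation}\label{e:r3}
\int_0^\infty e(A,\eta)\,\frac{d\eta}{\eta}=\frac{\MM(A)}{\alpha(1-\alpha)} .
\end{equation}
\end{lemma}

\begin{proof}
The multiplicity of $A-A^\eta$ lies between $0$ and $\min\{\theta,\eta\}$, which gives \eqref{e:r1}. Its $\alpha$-th power is at most $\theta^\alpha$ on $\{\theta\le\eta\}$, and at most $\eta^\alpha=\eta^{\alpha-1}\min\{\theta,\eta\}$ on $\{\theta>\eta\}$. This gives \eqref{e:r2}. Finally, \eqref{e:r3} follows from Tonelli's theorem and the identity, valid for $\theta>0$,
\[
\int_0^\infty\eta^{\alpha-2}\min\{\theta,\eta\}\,d\eta
=\int_0^\theta\eta^{\alpha-1}\,d\eta+\theta\int_\theta^\infty\eta^{\alpha-2}\,d\eta
=\frac{\theta^\alpha}{\alpha}+\frac{\theta^\alpha}{1-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\step{1}{Compactness}
By \eqref{e:C} each $T_n$ is rectifiable, say $T_n=[E_n,\tau_n,\theta_n]$. The masses $\mu_n^\pm(X)$ converge, so $\Mass(\partial T_n)$ is bounded. By Lemma~\ref{l:theta}, so is $\Mass(T_n)$. Hence weakly-$*$ convergent subsequences exist.

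Fix any one of them, without relabelling, and call its limit $T$. Then $T\in\TP(\mu^-,\mu^+)$, and $\Flat(T_n-T)\to0$ by (B). Let $S\in\TP(\mu^-,\mu^+)$. We must show that $\MM(T)\le\MM(S)$, so we may assume $\MM(S)<\infty$. Since $\partial T_n\wstarto\partial S$, after dropping finitely many terms we can choose $\delta_n\in(0,1)$ with
\begin{equation}\label{e:delta}
\|\partial T_n-\partial S\|\le\delta_n^2,\qquad\delta_n\to0 .
\end{equation}

\step{2}{Construction of a competitor for $T_n$}
Fix $n$ and $\eta,\e>0$. The current $J:=\eta^{-1}(T_n^\eta-S^\eta)$ is integer rectifiable. Let $L$ be given by Lemma~\ref{l:fill}, and set
\[
T_{n,\mathrm{comp}}:=(T_n-T_n^\eta)+S^\eta+\eta L\in\Rect .
\]
Since $\eta\,\partial L=\partial T_n^\eta-\partial S^\eta$, we have $\partial T_{n,\mathrm{comp}}=\partial T_n$. Therefore $T_{n,\mathrm{comp}}\in\TP(\mu_n^-,\mu_n^+)$.

\step{3}{Energy estimate}
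Write
\[
\eta\,\partial J=(\partial T_n-\partial S)-\partial(T_n-T_n^\eta)+\partial(S-S^\eta).
\]
By \eqref{e:KR} and \eqref{e:r1},
\[
\eta^\alpha\|\partial J\|\le\eta^{\alpha-1}\|\partial T_n-\partial S\|+e(T_n,\eta)+e(S,\eta).
\]
On the other hand, the optimality of $T_n$, subadditivity, \eqref{e:r2} and \eqref{e:integer} give
\begin{align*}
\MM(T_n)&\le\MM(T_n-T_n^\eta)+\MM(S^\eta)+\MM(\eta L)\\
&\le\MM(T_n\trace\{\theta_n\le\eta\})+e(T_n,\eta)+\MM(S)+\eta^\alpha\big(\|\partial J\|+2\e\big).
\end{align*}
We combine the two inequalities, subtract the finite quantity $\MM(T_n\trace\{\theta_n\le\eta\})$, and let $\e\to0$. For every $\eta>0$ this yields
\begin{equation}\label{e:eta}
\MM(T_n\trace\{\theta_n>\eta\})\le\MM(S)+\eta^{\alpha-1}\|\partial T_n-\partial S\|+2e(T_n,\eta)+e(S,\eta).
\end{equation}

\step{4}{Averaging over the rounding scale}
For $\eta\in[\delta_n^2,\delta_n]$ we have $\{\theta_n>\delta_n\}\subset\{\theta_n>\eta\}$ and, by \eqref{e:delta}, $\eta^{\alpha-1}\|\partial T_n-\partial S\|\le\delta_n^{2\alpha}$. This interval has measure $\log(1/\delta_n)$ with respect to $d\eta/\eta$. Averaging \eqref{e:eta} over it and using \eqref{e:r3}, we obtain
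\begin{equation}\label{e:key}
\MM(T_n\trace\{\theta_n>\delta_n\})\le\MM(S)+\delta_n^{2\alpha}+\frac{2C+\MM(S)}{\alpha(1-\alpha)\log(1/\delta_n)} .
\end{equation}

\step{5}{Conclusion}
The part of $T_n$ omitted in \eqref{e:key} has vanishing mass:
\[
\Mass(T_n\trace\{\theta_n\le\delta_n\})\le\delta_n^{1-\alpha}\,\MM(T_n)\le C\delta_n^{1-\alpha}\to0 .
\]
Hence $T_n\trace\{\theta_n>\delta_n\}$ also converges to $T$ in the flat norm. By (C) and \eqref{e:key},
\[
\MM(T)\le\liminf_n\MM(T_n\trace\{\theta_n>\delta_n\})\le\MM(S).
\]
Since $S$ was arbitrary, $T\in\OTP(\mu^-,\mu^+)$. \qed

\begin{remark}[$H$-masses]\label{r:H}
Let $H:\R\to[0,\infty)$ be even, subadditive, lower semi-continuous, non-decreasing on $[0,\infty)$ and continuous at $0$, with $H(0)=0$. The stability of minimizers of $\Mass_H(T):=\int_EH(\theta)\,d\Haus^1$ is also considered in \cite{CDRM}. There the case in which $H(t)/t$ stays bounded as $t\downarrow0$ is referred to the classical argument of \cite{BCM}, and we do not revisit it. In the remaining case, $H(t)/t\to\infty$ as $t\downarrow0$, our proof shows that every weak-$*$ limit of minimizers $T_n$ with $\Mass_H(T_n)\le C$ is a minimizer. The changes are as follows.

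Replace $\MM$ by $\Mass_H$, $\eta^\alpha$ by $H(\eta)$, and $\eta^{\alpha-1}$ by $H(\eta)/\eta$, also in the definition of $e$. Then \eqref{e:integer}, \eqref{e:r1}, \eqref{e:r2} and \eqref{e:eta} hold with the same proofs, and (C) holds by the same reference. Masses are bounded along any weakly-$*$ convergent sequence, so (B) applies.

To replace \eqref{e:r3}, choose $\eta_k\downarrow0$ with
\[
H(\eta_{k+1})\le\tfrac12H(\eta_k),\qquad
\frac{H(\eta_{k+1})}{\eta_{k+1}}\ge2\,\frac{H(\eta_k)}{\eta_k}.
\]
For $0<\theta<\eta$, subadditivity and monotonicity give $H(\eta)/\eta\le2H(\theta)/\theta$. Summing two geometric series, over $\eta_k\le\theta$ and over $\eta_k>\theta$, we get
\[
\sum_k\frac{H(\eta_k)}{\eta_k}\min\{\theta,\eta_k\}\le2H(\theta)+4H(\theta),
\]
and so $\sum_ke(A,\eta_k)\le6\,\Mass_H(A)$. The average of \eqref{e:eta} over $\eta=\eta_k$, $N<k\le2N$, gives
\[
\Mass_H(T_n\trace\{\theta_n>\eta_N\})\le\Mass_H(S)+\frac{H(\eta_{2N})}{\eta_{2N}}\,\|\partial T_n-\partial S\|+\frac{6\,(2C+\Mass_H(S))}{N}.
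\]
Let $N=N_n\to\infty$ slowly enough that the middle term tends to $0$. The omitted part of $T_n$ has mass at most $C\sup_{0<t\le\eta_N}t/H(t)\to0$, so Step 5 applies. If $H$ is strictly increasing on $[0,\infty)$, the bound $\theta\le m$ of Lemma~\ref{l:theta} holds as well, and convergent subsequences exist.
\end{remark}

\end{document}
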